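# A sharp replacement for the chaos bound and the exact onset of its violation around black holes with anisotropic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged particles near homoclinic orbits can have a Lyapunov exponent $\lambda$ larger than the surface gravity $\kappa$, and numerical work indicates that anisotropic matter strengthens this violation of the chaos bound. We find the bound that holds in its place. For every static, spherically symmetric, asymptotically flat black hole in $D\ge4$ dimensions that obeys the dominant and strong energy conditions and has no charge outside its horizon, every circular orbit of a charged or neutral particle satisfies $\lambda<(D-3)/(2r_+)$. The right-hand side is the surface gravity of the Schwarzschild black hole of equal area, and the constant is optimal. For the four-dimensional charged black hole with anisotropic matter, we obtain a necessary and sufficient condition for violation and the exact supremum of $\lambda$. For these fluids we also prove that violation forces a positive heat capacity in every $D\ge5$, and that in $D=4$ it does so precisely when the equation-of-state parameter obeys $w\le1$.

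## 1 Introduction

Gravitational waves and horizon-scale images have made the strong-field region of a black hole observable [1]. Much of its dynamics is organized by unstable circular orbits. They are the limits of the homoclinic orbits that separate bound from plunging motion [2], and their Lyapunov exponent $\lambda$ sets the rate at which nearby trajectories leave them [3].

Maldacena, Shenker and Stanford conjectured that chaos in a thermal quantum system grows no faster than $2\pi T/\hbar$ [4]. Hashimoto and Tanahashi found the counterpart $\lambda\le\kappa$ for a particle held near a horizon [5]. Violations were then found for static equilibria [6], circular orbits [7], rotating black holes [8] and Kiselev black holes [9]. Jeong, Lee, Lee and Lee [10] studied a charged black hole with anisotropic matter. They concluded from numerical scans that both angular momentum and the matter increase the violation. Targema et al. [11] later stressed that such scans must respect the circular-orbit conditions.

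For the Reissner–Nordström (RN) black hole in $D=4$, a near-horizon expansion gives violation when $r_+<\sqrt3\,|Q|$ [7, 12]. Lei, Ge and Dalui [12] observed numerically, for $D=4,5,6$, that violation occurs only when the heat capacity is positive, and asked how general this is. An exception has been reported in quasi-topological gravity [13].

Bounds that could replace $\lambda\le\kappa$ have mostly concerned light. Giataganas, Kehagias and Riotto proposed $\lambda^2\le\pi/(4S)$ for photon rings, where $S$ is the entropy [14]. Gallo and Mädler [15] proved $\lambda^2\le\pi/(3S)$ for the innermost photon sphere under the dominant energy condition and a trace condition. They improved this to $4\pi/(27S)$ when $|r^3p_r|$ also decreases. Related photon bounds cover higher dimensions [16] and rotating anisotropic matter [17]. The closest work to ours is by Gao and Chen [18], who extended the $4\pi/(27S)$ bound to massive charged particles outside the RN photon sphere. They left open both the orbits inside the photon sphere and spacetimes with other matter.

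We settle both cases for static spherical black holes under standard energy conditions. In $D=4$ our bound reads $\lambda^2<\pi/(4S)$. The constant proposed for light in [14] thus turns out to be the optimal one for charged particles. We then replace the scans of [10] by an exact criterion, and use it to answer the question of [12] for this family.

Section 2 sets up the geometry and the orbits. Section 3 derives the exponent, the universal bound and the results for anisotropic matter. Section 4 summarizes.

## 2 Homoclinic and circular orbits

### 2.1 Black hole solutions

We consider solutions of $G_{\mu\nu}=8\pi T_{\mu\nu}$ in $D\ge4$ dimensions,

$$
ds^2=-e^{-2\delta}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2}^2 . \tag{1}
$$

The functions $f$ and $\delta$ are smooth for $r\ge r_+$. We assume $f(r_+)=0$, $f>0$ for $r>r_+$, and $f\to1$, $\delta\to0$ at infinity. Extremal horizons are allowed.

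Let $\rho$, $p_r$ and $p_\perp$ be the total energy density and pressures. Our assumptions are:

- **(H1)** $\rho\ge0$, and the strong energy condition holds: $\rho+p_r\ge0$, $\rho+p_\perp\ge0$ and $(D-3)\rho+p_r+(D-2)p_\perp\ge0$.
- **(H2)** $p_\perp\le\rho$ wherever $p_r>0$.
- **(H3)** The Maxwell field has no sources outside the horizon, so its potential obeys $\Phi'=-Qe^{-\delta}/r^{D-2}$.

The dominant and strong energy conditions together imply (H1) and (H2). The Maxwell field may either contribute to $T_{\mu\nu}$ or be a test field. Neutral particles do not need (H3).

We introduce

$$
\epsilon=\frac1{D-3},\qquad R=\frac r{r_+}=e^{\epsilon x},\qquad (X,P,Z)=\frac{16\pi r^2}{(D-2)(D-3)}(\rho,p_r,p_\perp),
$$

$$
y=1-f,\qquad z=y+P,\qquad J=X+P,\qquad Y=X+\epsilon P+(1+\epsilon)Z .
$$

A prime denotes $d/dr$ and a dot denotes $d/dx$. Condition (H1) says that $X$, $J$, $X+Z$ and $Y$ are nonnegative. The Einstein and conservation equations are

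$$
\dot y=X-y,\qquad \dot\delta=-\frac J{2f},\qquad \dot P=(1+\epsilon)Z-(1-\epsilon)P-\frac{Jz}{2f}, \tag{2}
$$

and they imply

$$
\dot f=z-J,\qquad \dot z=Y-z-\frac{Jz}{2f}. \tag{3}
$$

At the horizon $J=0$, so $z=\dot f=1-X$ lies in $[0,1]$. The surface gravity is

$$
\kappa=\kappa_S\,e^{-\delta}z\big|_{r_+},\qquad \kappa_S\equiv\frac{D-3}{2r_+}, \tag{4}
$$

where $\kappa_S$ is the value for the Schwarzschild black hole of the same area.

By (2) and (3), the derivatives of $-\delta$, $e^{x-\delta}z$ and $e^xy$ are $J/(2f)$, $e^{x-\delta}Y$ and $e^xX$. All three are nonnegative. Hence, for $r>r_+$,

$$
\delta\ge0,\qquad z\ge0,\qquad 0<f<1,\qquad R\ge y^{-\epsilon}>1+\epsilon f . \tag{5}
$$

The anisotropic fluids of [10, 19] are the special case in which each component has $p_r=-\rho_i$ and $p_\perp=w_i\rho_i$, with $\rho_i>0$ and constant $w_i>0$. The Maxwell field is a component with $w_i=1$. Then $J=\delta=0$ and

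$$
X=\sum_iX_i,\quad X_i\propto e^{-\alpha_ix},\quad \alpha_i=(1+\epsilon)w_i+1-\epsilon,\quad Y=-\dot X=\sum_i\alpha_iX_i . \tag{6}
$$

These fluids satisfy (H1) and (H2) for every $w_i>0$, including $w_i>1$. The solution studied in [10] has $D=4$ and

$$
f=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac K{r^{2w}},\qquad X=\frac{Q^2}{r^2}+\frac{(1-2w)K}{r^{2w}} . \tag{7}
$$

### 2.2 Particle orbits

A spinless particle with mass $m$, charge $e$ and angular momentum $L$ evolves in the time $t$ with the Hamiltonian

$$
H=e^{-\delta}\sqrt f\,\sqrt{m^2+L^2/r^2+f\pi_r^2}+e\Phi .
$$

Its effective potential is

$$
V=N+e\Phi,\qquad N=e^{-\delta}\sqrt{f\,(m^2+L^2/r^2)} .
$$

A circular orbit has $V'=0$ and energy $E=V$. We impose both conditions, so our thresholds need not agree with scans that vary $E$ and $L$ independently. A homoclinic orbit tends to an unstable circular orbit as $t\to\pm\infty$ and shares its exponent.

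We label a circular orbit by its radius and its squared local speed,

$$
s=\frac{L^2}{L^2+m^2r^2}\in[0,1].
$$

Static equilibria have $s=0$ and massless particles have $s=1$. If $Q\ne0$, the condition $V'=0$ can always be solved for $e$. Every pair with $r>r_+$ and $0\le s<1$ is then realized by a massive particle.

## 3 Lyapunov exponent and the chaos bound

Linearizing Hamilton's equations about a circular orbit gives $\lambda^2=-e^{-2\delta}f^2V''/N$. Put $\nu=\ln N$. From (2), (3) and (H3),

$$
\dot\nu=\frac z{2f}-\epsilon s,\qquad \dot s=-2\epsilon s(1-s),\qquad \ddot\Phi=\Big(\frac J{2f}-1\Big)\dot\Phi ,
$$

$$
\ddot\nu=\frac{Y-z}{2f}+\frac{Jz}{4f^2}-\frac{z^2}{2f^2}+2\epsilon^2s(1-s).
$$

On the orbit $e\dot\Phi=-N\dot\nu$, so that

$$
\frac{\ddot V}N=\ddot\nu+\dot\nu^2+\Big(1-\frac J{2f}\Big)\dot\nu,\qquad V''=\frac{\ddot V}{(\epsilon r)^2}.
$$

Substitution gives

$$
\lambda^2=\kappa_S^2\,\frac{e^{-2\delta}}{R^2}\,\mathcal T(s), \tag{8}
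$$

$$
\mathcal T(s)=z^2+4\epsilon sfz+4\epsilon s(1-2\epsilon+\epsilon s)f^2-2f(Y+\epsilon sJ). \tag{9}
$$

For $\delta=0$ this agrees with the formulas of [12, 18], and for photons with that of [15].

The function $\mathcal T$ is strictly convex in $s$. Its endpoint values are

$$
\mathcal T(0)=z^2-2fY,\qquad \mathcal T(1)=z^2+4\epsilon f(1-\epsilon f)-2(1+\epsilon)f(X+Z).
$$

Therefore (H1) implies

$$
\mathcal T(s)\le z^2+4\epsilon f(1-\epsilon f)\qquad(0\le s\le1). \tag{10}
$$

We write $\lambda_{\max}$ for the supremum of $\lambda$ over all unstable circular orbits of all particles. Equation (9) shows that $\lambda^2\to\kappa^2$ as $r\to r_+$. Thus $\lambda_{\max}\ge\kappa$ whenever $Q\ne0$.

### A. The universal bound

The difficulty in using (10) is that a positive radial pressure can make $z$ larger than one. We control this by proving

$$
\zeta\equiv z+2\epsilon f\le R. \tag{11}
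$$

The method adapts the monotone quantities used by Andréasson and by Karageorgis and Stalker to bound the compactness of stars [20].

Define

$$
W(\zeta,f)=\begin{cases}\zeta, & \zeta\ge4f,\\[2pt] \dfrac{(\zeta+4f)^2}{16f}, & 0\le\zeta<4f .\end{cases}
$$

For $f>0$ this function is continuously differentiable and increasing in $\zeta$. It obeys $\zeta\le W\le\max(\zeta,4f)$. It is therefore enough to prove $W\le R$.

**Step 1.** We show that $\dot W<\epsilon W$ at any point where $W>R$ and $Z\le X$.

Suppose first that $\zeta\ge4f$, so that $W=\zeta$. If $P\le0$, then (5) would give

$$
\zeta\le y+2\epsilon f=1+(2\epsilon-1)f\le1+\epsilon f<R .
$$

Hence $P>0$. Equation (2) and $Z\le X$ give

$$
\dot\zeta\le(2-\epsilon)X+(2\epsilon-1)y-(1-\epsilon)P-(X+P)\frac z{2f}.
$$

The condition $\zeta\ge4f$ means $z/(2f)\ge2-\epsilon$. Thus $\dot\zeta\le(2\epsilon-1)y\le\epsilon y<\epsilon\zeta$.

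Suppose next that $\zeta<4f$. Write $b=\sqrt f$ and $W=h^2$, so that $4h=z/b+2(2+\epsilon)b$. Equations (2) and (3) give

$$
4b\dot h=(1+\epsilon)(Z-X)+2y-(1-\epsilon)z-\frac{z^2}{2f}.
$$

Drop the first term, which is nonpositive. Then insert $y=1-b^2$ and $z=4bh-2(2+\epsilon)b^2$ to obtain

$$
\begin{aligned}
4b\dot h-2\epsilon bh&\le-2\left[4h^2-1-(6+5\epsilon)hb+(3+5\epsilon+2\epsilon^2)b^2\right]\\
&=-2\left[3\Big(h-b-\tfrac56\epsilon b\Big)^2+h^2-1-\tfrac1{12}\epsilon^2b^2\right].
\end{aligned}
$$

By (5), $h^2-1>R-1>\epsilon b^2$, so the bracket is positive. Hence $2\dot h<\epsilon h$, which is $\dot W<\epsilon W$.

**Step 2.** Suppose that $Z\le X$ throughout the open set where $W>R$. Since $\dot R=\epsilon R$, Step 1 shows that $W/R$ decreases on each component of this set. At the inner end of a component, however, $W/R\le1$. This also holds if that end is the horizon, where $\limsup W\le z(r_+)\le1$. The set is therefore empty.

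**Step 3.** Apply Step 2 to the vacuum solution, for which $X=P=Z=0$ and $y=e^{-x}$. It yields

$$
W(y+2\epsilon f,\,f)\le y^{-\epsilon}\qquad\text{for all }0<y<1,\quad f=1-y .
$$

In a general spacetime, monotonicity in $\zeta$ and (5) now give $W\le y^{-\epsilon}\le R$ wherever $P\le0$. So $W>R$ requires $P>0$, and then $Z\le X$ by (H2). Step 2 applies, and (11) follows.

Inserting $0\le z\le R-2\epsilon f$ into (10) gives $\mathcal T\le R^2-4\epsilon f(R-1)$. Together with (8) and $\delta\ge0$, this proves our main result.

> **Theorem 1.** Under (H1)–(H3), every circular orbit of every charged or neutral, massive or massless particle satisfies
> $$
> \lambda^2\le\kappa_S^2\,e^{-2\delta}\left[1-\frac{4\epsilon f(R-1)}{R^2}\right]<\left(\frac{D-3}{2r_+}\right)^2 . \tag{12}
> $$
> In $D=4$, with $S=\pi r_+^2$, this gives $\lambda^2<\pi/(4S)$.

The constant is optimal in every dimension. For RN black holes $\lambda_{\max}\ge\kappa$, and $\kappa\to\kappa_S$ as $Q\to0$. In particular, the constant $4\pi/27$ of [15, 18] does not extend to orbits inside the photon sphere.

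For $Q\neq0$ we have obtained

$$
\kappa\le\lambda_{\max}\le\kappa_S , \tag{13}
$$

which places the largest exponent between the two sides of Visser's inequality $\kappa\le\kappa_S$ [21].

### B. The role of the energy conditions

Two examples show that neither the strong energy condition nor (H2) can be dropped. Both have $D=4$, a test Maxwell field and a static particle.

*Without the strong energy condition.* Start from the Schwarzschild geometry at the point $x_0$ where $y=1/5$, so that $z/(4f)=1/16$. Let $\chi\ge0$ be a smooth bump supported in $[0,1]$, with $|\chi'|\le3/4$ and $\chi'=-3/4$ somewhere. Add a layer with

$$
X=\frac\mu\eta\,\chi(\xi),\qquad P=\mu\chi(\xi)^2,\qquad \xi=\frac{x-x_0}\eta .
$$

Equation (2) gives $Z=\chi'X+Jz/(4f)$. For small $\mu$ and $\eta$ we have $0\le P\le X$ and $0\le Jz/(4f)\le X/8$. The dominant energy condition therefore holds, and $\delta=O(\mu)$.

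Where $\chi'=-3/4$, we find $Y\le(\eta\chi-1/4)X$. This tends to $-\infty$ as $\eta\to0$ at fixed $\mu$. Hence $\mathcal T(0)\to\infty$, and $\lambda r_+$ is unbounded.

*Without (H2).* The static massless-scalar solution [22] has $X=P=-Z>0$ and $Y=0$. With $0<\sigma<1$ and $\theta\to0$ at infinity, it reads

$$
e^{-\delta}\sqrt f=e^{-\sigma\theta},\qquad r\propto\frac{e^{\sigma\theta}}{\sinh\theta},\qquad \sqrt f=\cosh\theta-\sigma\sinh\theta .
$$

A static particle has $\lambda r=\sigma e^{-\sigma\theta}\sinh\theta$. We keep the region $\theta\le\theta_0$, where $\theta_0$ is large, $q=e^{-2\theta_0}$ and $\sigma=1-2q$.

Join this region to a vacuum interior through a layer of width $\eta$ in $x$. In the layer put $X=P=\chi P_{\rm s}$, where the subscript marks the scalar solution. The function $\chi$ rises smoothly outward from $0$ to $1$, with $\dot\chi\ge\chi(1-\chi)/\eta$. Equation (2) gives

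$$
2(X+Z)=P_{\rm s}\left[\dot\chi+\chi\Big(\frac zf-\frac{z_{\rm s}}{f_{\rm s}}\Big)\right].
$$

The difference in parentheses is $O(1-\chi)$, uniformly in $\eta$. So $Y=2(X+Z)\ge0$ for small $\eta$, and (H1) holds. As $\eta\to0$, the horizon radius tends to the value of $ry$ at $\theta_0$. The particle at $\theta_0$ then has

$$
2\lambda r_+\to1+(2\theta_0-7)q+O(\theta_0^2q^2)>1 .
$$

### C. Weakly perturbed motion

Motion in the background (1) is integrable, but a weak perturbation such as a magnetic field can make it chaotic [23]. The bound persists for such motion.

Fix a particle with $m>0$, a compact set $\mathcal K$ in the exterior phase space, and a compact neighborhood $\mathcal K'$ of $\mathcal K$. Let $\varphi_t$ be the flow of $H$. On a trajectory that stays in $\mathcal K$, the radial motion is either periodic or tends to a circular orbit.

In the periodic case both radial Floquet multipliers equal one. In the other case the radial variational matrix converges to a matrix with eigenvalues $\pm\lambda$. The variation of $L^2$ is constant and acts as a bounded source. The angular motion is a reparametrized geodesic flow on a round sphere, and it contributes only polynomial factors. By Theorem 1, $\|D\varphi_t\|$ therefore grows at an exponential rate below $\kappa_S$.

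Consequently, each $p\in\mathcal K$ has a time $t_p>0$, up to which its orbit stays in the interior of $\mathcal K'$, such that

$$
\varphi_{t_p}(p)\notin\mathcal K\qquad\text{or}\qquad\|D\varphi_{t_p}(p)\|<e^{\kappa_St_p}.
$$

Both conditions persist under small changes of $p$ and $C^2$-small changes of $H$. Cover $\mathcal K$ by finitely many of the resulting neighborhoods. A perturbed trajectory that remains in $\mathcal K$ meets only those of the second kind. Multiplying their estimates along the trajectory gives the following.

> **Corollary.** Assume (H1)–(H3). For every time-independent Hamiltonian sufficiently $C^2$-close to $H$ on $\mathcal K'$, each trajectory that remains in $\mathcal K$ has maximal Lyapunov exponent less than $\kappa_S$, whether or not it is chaotic.

### D. The onset of violation for anisotropic matter

We now take the fluids (6) with $D=4$ and $Q\ne0$. Here $z=rf'$, $Y=2rf'+r^2f''$ and $\alpha_i=2w_i$. Equations (8) and (9) become

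$$
\lambda^2=U-(1-s)\frac{ff'}r-s(1-s)\frac{f^2}{r^2},\qquad U=\frac{f'^2}4-\frac{ff''}2,\qquad U'=-\frac12ff''' . \tag{14}
$$

Gao and Chen used this decomposition outside the RN photon sphere [18].

Since $f'\ge0$, we have $\lambda^2\le U$. At each radius, equality is approached as $L/m\to\infty$. Thus $\lambda_{\max}^2=\sup_rU$, with $U(r_+)=\kappa^2$ and $U(\infty)=0$.

It remains to find the sign of $f'''$. From (3), $r^3f'''=\dot Y-4Y+6z$. Therefore

$$
r_+^3f'''(r_+)=2(3-\Gamma),\qquad \Gamma\equiv\sum_i(2w_i^2+4w_i+3)\,X_i(r_+), \tag{15}
$$

$$
\frac d{dx}\big(r^4f'''\big)=r(\ddot Y-3\dot Y+2Y)=4r\sum_iw_i(w_i+1)(2w_i+1)X_i>0 .
$$

If $\Gamma\le3$, then $f'''>0$ outside the horizon, and $U$ decreases strictly from $\kappa^2$. If $\Gamma>3$, then $U$ first rises above $\kappa^2$. Because $U(\infty)=0$, the function $f'''$ must change sign. It does so only once, since $r^4f'''$ is increasing.

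> **Theorem 2.** For the fluids (6) with $D=4$ and $Q\ne0$, some circular orbit has $\lambda>\kappa$ if and only if $\Gamma>3$. In that case $\lambda_{\max}^2=U(r_*)$, where $r_*$ is the unique zero of $f'''$ outside the horizon. For the black hole (7), the criterion is
> $$
> \frac{9Q^2}{r_+^2}+(2w^2+4w+3)\,\frac{(1-2w)K}{r_+^{2w}}>3 . \tag{16}
> $$

Extremal black holes have $X(r_+)=1$ and always meet the criterion. For nonextremal ones, Theorem 1 limits the size of the violation to

$$
\frac{\lambda_{\max}}\kappa\le\frac1{1-X(r_+)} .
$$

For $w>1/2$ and fixed $M$ and $Q$, making $K$ more negative lowers $r_+$ and raises both terms in (16). There is therefore at most one threshold in $K$, which confirms the trend reported in [10].

For example, take the values $M=1$, $Q=1/2$ and $w=3/2$ used there. Solving $f(r_+)=f'''(r_+)=0$ gives

$$
r_+=\frac{9+\sqrt{66}}{10},\qquad K_c=-\frac{r_+(2r_+-1)}{10}\simeq-0.415 .
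$$

The chaos bound fails exactly for $K<K_c$, down to the extremal value of $K$.

For $K=0$ we recover the threshold $Q^2>3M^2/4$ of [7, 12]. Above it,

$$
r_*=\frac{2Q^2}M,\qquad \lambda_{\max}^2=\frac{M^4(2Q^2-M^2)}{32\,Q^8}.
$$

This radius lies inside the photon sphere, except at extremality, where the two coincide.

### E. Violation and heat capacity

Vary the mass while keeping the profile $X(r)$ of (6) fixed. By (4), the black hole whose horizon is at $r$ has surface gravity

$$
\kappa_*(r)=\frac{(D-3)\,[1-X(r)]}{2r},\qquad \dot\kappa_*=\frac{D-3}{2r}\big[Y-\epsilon(1-X)\big]. \tag{17}
$$

For a nonextremal black hole, the heat capacity at fixed charges has the sign of $\dot\kappa_*(r_+)$.

For $D\ge5$ we have $\epsilon\le1/2$, so the $s$-dependent terms of (9) increase with $s$. Since $J=0$ and $Y\ge0$,

$$
\mathcal T\le z^2+4\epsilon fz+4\epsilon(1-\epsilon)f^2\le(z+f)^2=(1-X)^2 .
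$$

An orbit of radius $r$ therefore has $\lambda\le\kappa_*(r)$. The bracket in (17) is decreasing, because its derivative is $\dot Y-\epsilon Y<0$. If $\dot\kappa_*(r_+)\le0$, it follows that $\lambda\le\kappa_*(r)<\kappa$ for every orbit.

For $D=4$, the heat capacity is positive exactly when

$$
\Gamma_C\equiv\sum_i(6w_i+3)X_i(r_+)>3 .
$$

Comparison with (15) gives

$$
\Gamma-\Gamma_C=\sum_i2w_i(w_i-1)X_i(r_+).
$$

If every $w_i\le1$, then $\Gamma>3$ implies $\Gamma_C>3$. If instead one fluid has $w>1$, choose its horizon value $X_a$ so that

$$
(6w+3)X_a<3<(2w^2+4w+3)X_a ,
$$

and take $Q\ne0$ small. Then $\Gamma_C<3<\Gamma$.

> **Theorem 3.** Consider nonextremal black holes with the fluids (6). If $D\ge5$, or if $D=4$ and all $w_i\le1$, violation of the chaos bound implies a positive heat capacity. If $D=4$ and $w>1$, the family (7) contains black holes with negative heat capacity that violate the bound.

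An explicit example has $w=2$, $Q^2/r_+^2=1/10$ and $X_a=1/8$, for which $\Gamma=3.275$ and $\Gamma_C=2.775$. Theorem 3 also proves the RN observation of [12] in every dimension.

## 4 Summary and discussions

We have shown that the horizon area limits the instability of circular orbits, even when the Hawking temperature does not. Under (H1)–(H3), every exponent is below the Schwarzschild value $(D-3)/(2r_+)$, at every radius and in every dimension. The constant is optimal, and the bound survives weak perturbations that can make the motion chaotic.

This clarifies the effect reported in [10]. Matter lowers $\kappa$ below $\kappa_S$, and $\lambda$ can enter the resulting gap but cannot cross it. For the four-dimensional anisotropic black hole, Eq. (16) decides exactly when this happens, and Theorem 2 gives the size of the violation.

Among these fluids, the coincidence in $D=4$ between the onset of violation and the divergence of the heat capacity is a special feature of $w=1$. The weaker statement, that violation needs a positive heat capacity, fails in $D=4$ exactly when the fluid violates the dominant energy condition.

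Our arguments do not cover rotating black holes, a cosmological constant, spinning particles or charged matter outside the horizon. In $D\ge5$ we have a necessary condition for violation, but not the exact threshold.
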